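\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\St}{St}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{exam}[lemm]{Example}

\title{K-correspondences on hyper-K\"ahler manifolds of Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every projective hyper-K\"ahler manifold of generalized Kummer type has a generically finite self-correspondence which multiplies its holomorphic volume form by any prescribed nonzero rational number. This proves Voisin's version of the Kobayashi conjecture on intrinsic pseudo-volume forms for this deformation type, in every dimension. The main step is that a very general polarized manifold of Kummer type splits off a K3 surface, up to a generically finite symplectic correspondence.
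\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An abelian variety has endomorphisms which expand its volume form, and so it carries no intrinsic volume. Kobayashi conjectured that the Kobayashi--Eisenman pseudo-volume form is degenerate on every projective manifold which is not of general type~\cite{Kob}. Simply connected manifolds with trivial canonical bundle are not expected to have expanding self-maps in general. Voisin~\cite{Voi04} proposed to use correspondences instead, and formulated a corresponding variant of the conjecture. Her constructions apply to many anticanonical hypersurfaces in Fano manifolds, to manifolds swept out by abelian varieties, and to the variety of lines on a cubic fourfold. Dedieu extended the theory to pairs~\cite{Ded}.

These methods say little about a very general polarized hyper-K\"ahler (HK) manifold of dimension at least $4$. Such a manifold has no Lagrangian fibration, and its $2$-form prevents it from being an anticanonical divisor in a Fano manifold. In this paper we construct expanding correspondences on all projective HK manifolds of \emph{Kummer type}, that is, on all projective deformations of a generalized Kummer variety $K_n(A)$ with $n\ge2$. Two examples explain the problem.

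\begin{exam}\label{ex:K3}
A projective K3 surface $S$ is covered by curves of geometric genus one (see~\cite[Chapter~13]{Huy}). Hence there is a dominant map $\phi\colon\Sigma\dashrightarrow S$ from an elliptic surface with a section. Fiberwise multiplication by $m$ multiplies the holomorphic $2$-forms on $\Sigma$ by $m$. Thus the pull-backs of the symplectic form under $\phi\circ[m]$ and $\phi\circ[m']$ have ratio $m/m'$. This construction is due to Voisin.
\end{exam}

\begin{exam}
Multiplication by $m$ on an abelian surface $A$ induces a rational self-map of $K_n(A)$ which multiplies the volume form by $m^{2n}$. However, the manifolds birational to some $K_n(A)$ fill only countably many divisors in the $4$-dimensional moduli spaces of polarized manifolds of Kummer type.
\end{exam}

\subsection{Scaling the volume form}

Let $X$ be a complex projective manifold with a nowhere vanishing holomorphic volume form $\Omega$. A \emph{self-K-isocorrespondence} of $X$ is a connected projective manifold $Z$ with two generically finite surjective morphisms $f,g\colon Z\to X$ which have the same ramification divisor. Equivalently, $g^*\Omega=\lambda f^*\Omega$ for a constant $\lambda$, the \emph{multiplier}.

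Voisin defined an intrinsic pseudo-volume form $\Phi_X$ by allowing K-correspondences from the polydisc, in place of holomorphic maps, in the definition of the Kobayashi--Eisenman form. Her conjecture is that $\Phi_X$ vanishes on a dense Zariski open set whenever $X$ is not of general type. She proved that it holds for $X$ if there is a self-K-isocorrespondence with $|\lambda|\ne1$~\cite{Voi04}.

\begin{theo}\label{thm:main1}
Let $X$ be a projective {\rm HK} manifold of Kummer type. Every nonzero rational number is the multiplier of a self-K-isocorrespondence of $X$. In particular, Voisin's conjecture on $\Phi_X$ holds for $X$.
\end{theo}

\subsection{Splitting off a K3 surface}

We deduce Theorem~\ref{thm:main1} from Example~\ref{ex:K3} and the following statement.

\begin{theo}\label{thm:main2}
Let $(X,H)$ be a very general member of any component of the moduli space of polarized {\rm HK} manifolds of Kummer type of dimension $2n$, with symplectic form $\sigma_X$. Then there are a projective {\rm K3} surface $S$, a projective manifold $Y$ of dimension $2n-2$, holomorphic $2$-forms $\sigma_S$ and $\sigma_Y$, and generically finite surjective morphisms
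\[
X\xleftarrow{\ \phi\ }\Gamma\xrightarrow{\ \psi\ }Y\times S
\]
from a connected projective manifold $\Gamma$, such that $\phi^*\sigma_X=\psi^*(\sigma_Y+\sigma_S)$.
\end{theo}

Voisin conjectured that every projective HK manifold is related in this way to a product of $n$ surfaces~\cite{Voi22}. We do not prove this. Her surfaces may be of general type, whereas here it is essential that one factor be a K3 surface. For $n=3$, a close relation with K3 surfaces was found by Floccari~\cite{Flo}, who showed that a finite quotient of $X$ is birational to a manifold of $\mathrm{K3}^{[3]}$-type. Our argument uses the abelian fourfold attached to a manifold of Kummer type by O'Grady~\cite{OG} and Markman~\cite{Mar23}, and it does not apply to the other deformation types.

\subsection{Ideas from the proofs}

We specialize $(X,H)$ to the Albanese fiber of a moduli space $M_v$ of stable objects on an abelian surface $A$. The polarization gives a second Mukai vector $w$, orthogonal to $v$, and a theta divisor
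\[
\{(E,F):\Hom(E,F)\ne0\}\subset M_v\times M_w .
\]
Its characteristic curves are algebraic, because they are the curves along which the cone of $E\to F$ is constant. In Section~\ref{sec:special} we bound their degree independently of $A$. We also show that the translates of the theta divisor under $J=A\times\widehat A$ have enough conormal directions.

The special fibers are dense, so the degree bound produces a similar hypersurface for the general $X$. The same construction applies when $v^2=4$, where the Albanese fiber is a K3 surface. In Section~\ref{sec:general} we choose such a surface $S$ so that the abelian fourfolds attached to $X$ and to $S$ are isogenous. In Section~\ref{sec:split} we follow a chain of characteristic curves along which all the auxiliary variables return to their initial values. This gives a variety of triples $(x,x',s)\in X\times X\times S$ on which
\[
\sigma_X(x)=\sigma_X(x')+\sigma_S(s),
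\]
and such that $x'$ moves when $x$ is fixed. Theorem~\ref{thm:main2} follows by requiring $x'$ to lie on a uniruled divisor. Mongardi and Pacienza constructed such divisors outside finitely many moduli components in each dimension, and we treat the remaining components in Section~\ref{sec:uniruled}.

\section{The special fibers}\label{sec:special}

\subsection{Statement of the main result}

Let $\Theta$ be an irreducible hypersurface in a projective symplectic manifold $(Q,\omega)$. On the smooth locus of $\Theta$, the kernel of $\omega|_\Theta$ is a line field. It is spanned by the Hamiltonian vector field of a local equation. We say that $\Theta$ has \emph{algebraic characteristics} if the general leaf is open in an algebraic curve. In this case, let $\St(\Theta)\subset Q\times Q$ be the closure of the set of pairs lying on a common general leaf. Since $\omega|_\Theta$ descends to the space of leaves, $p_1^*\omega-p_2^*\omega$ vanishes on $\St(\Theta)$. Recall that a holomorphic form which vanishes on the smooth locus of a subvariety also vanishes on every smaller subvariety.

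\begin{defi}
Let $X$ be a projective HK manifold, possibly a K3 surface. A \emph{theta datum} for $X$ consists of a projective HK manifold or a point $W$, an abelian fourfold $J$, a symplectic form $\omega=\omega_X+\omega_W+\omega_J$ on $X\times W\times J$, and an irreducible hypersurface $\Theta\subset X\times W\times J$ with algebraic characteristics, subject to one of the following conditions.
\begin{enumerate}[(I)]
\item For general $p\in X\times W$, the fiber $\Theta_p\subset J$ is an integral divisor, and the conormal vectors of $\Theta$ at its smooth points on $\{p\}\times\Theta_p$ span $T_p^*(X\times W)\oplus T_0^*J$.
\item $W$ is a point, and $\Theta$ is pulled back neither from $X$ nor from $J$.
\end{enumerate}
The datum is \emph{bounded by $C$} with respect to an ample line bundle $L$ if the dimension of the product, and the $L$-degrees of the product, of $\Theta$, and of a general characteristic curve, are at most $C$.
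\end{defi}

Let $A$ be an abelian surface with $\NS(A)=\Z h$ and symplectic form $\sigma_A$. Let $\Lambda=H^{\rm ev}(A,\Z)$ be its Mukai lattice, $N\subset\Lambda$ the algebraic part, and $T_A=N^\perp$. Fix $n\ge1$ and put $v=(1,0,-n-1)$. Let $w\in N$ be a primitive vector with $(v,w)=0$ and $w^2>0$. Let $T$ be the saturation of $\Z v\oplus\Z w$, and put $c=w-v$. Throughout this section we assume that
\begin{equation}\label{eq:far}
-\xi^2>(v^2w^2)^2\,c^2\qquad\text{for all nonzero }\xi\in N\cap T^\perp,
\end{equation}
and that $T=\Z v\oplus\Z w$ if $n=1$. We call the case $(v^2,w^2)=(6,2)$ \emph{exceptional}.

By~\cite[Section~15]{Bri} there is a stability condition on $\mathrm D^b(A)$ whose central charge is the orthogonal projection onto $T_\R\cong\C$. After a rotation, and possibly a change of the sign of $w$, we may take the stable objects of classes $v$ and $w$ to have phases $0$ and $1/2$. We denote by $M_u$ the moduli space of stable objects of class $u$, and by $K_u$ a fiber of its Albanese map.

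\begin{prop}\label{prop:special}
The manifold $K_v$ has a theta datum, which is of type {\rm(I)} outside the exceptional case. It is bounded by a constant depending only on $v^2$ and $w^2$, with respect to a line bundle whose class on $K_v$ is the Mukai class $\pm\theta_v(w)$.
\end{prop}

\subsection{Moduli spaces on abelian surfaces}

A stable object on $A$ has class $u$ with $u^2\ge0$. Let $u_T$ be the projection of $u$ to $T_\R$. Then $v^2w^2(u-u_T)$ belongs to $N\cap T^\perp$, and~\eqref{eq:far} gives
\begin{equation}\label{eq:inT}
u_T^2\le c^2\ \Longrightarrow\ u\in T .
\end{equation}
In particular the stability condition is generic for $v$, $w$ and $c$. The group $J=A\times\widehat A$ acts on $\mathrm D^b(A)$ by translation and tensor product, and it preserves stability. We write the action as $E\mapsto jE$. We use the following results; see~\cite{Yos01,MYY,Yos16} for (a) and (b), and~\cite[Chapter~10]{HL} and~\cite{Ina} for (c).
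\begin{enumerate}[(a)]
\item For $u\in\{v,w,c\}$, the space $M_u$ is smooth and quasi-projective of dimension $u^2+2$.
\item Let $u\in\{v,w\}$ and $u^2=2m+2$. Then $M_u$ is projective, and the Albanese image of an object depends only on its class in $K_0(A)$. The fiber $K_u$ is a point, a K3 surface, or a manifold of Kummer type, according as $m=0$, $m=1$, or $m\ge2$. The action map $K_u\times J\to M_u$ is finite and \'etale. The Mukai map $\theta_u\colon u^\perp\to H^2(M_u,\Z)$ is a morphism of Hodge structures, and
\begin{equation}\label{eq:fujiki}
\int_{K_u}\theta_u(z)^{2m}=(m+1)(2m-1)!!\,(z^2)^m .
\end{equation}
The classes $\theta_v(w)$ and $\theta_w(v)$ are ample up to sign.
\item A family $\mathcal G$ of objects over a smooth base defines a $2$-form $\ch_2(\mathcal G)_*\sigma_A$ on the base. This form is additive in exact triangles. For a family of stable objects of class $u$, it is the pull-back of a symplectic form $\sigma_u$ on $M_u$.
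\end{enumerate}
We normalize signs so that $\theta_u(\sigma_A)=\sigma_u$.

For $(u,z)=0$, the pull-back of $\theta_u(z)$ to a $J$-orbit depends only on $u$ and $z$. We denote it by $\beta(u,z)\in H^2(J)$. The space $H_1(J)=H_1(A)\oplus H^1(A)$ acts on $H^*(A)$ by contraction and wedge product. Expanding the Chern character of the family $\{jE\}$ gives, up to a universal sign,
\[
\beta(u,z)(a,b)=\tfrac12\big((ab-ba)u,\,z\big),\qquad a,b\in H_1(J).
\]
This expression is equivariant under $\mathrm{Spin}(H_1(J,\C))$, which maps onto $\mathrm{SO}(\Lambda_\C)$ by triality (compare~\cite{Mar23}). The first fundamental theorem of invariant theory therefore gives:
\begin{enumerate}[(d)]
\item Fix three vectors of $\Lambda_\C$. Every intersection number of classes $\beta(u,z)$ formed from them is a universal polynomial in their pairings. The same holds on $J\times J$ for the pull-backs of these classes under $p_1$, $p_2$ and $p_2-p_1$.
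\end{enumerate}
For instance, if $u\in N$, then $\int_J\beta(u,\sigma_A)^2\beta(u,\bar\sigma_A)^2$ is a constant multiple of $(u^2)^2$. The constant is nonzero by (b). Hence $\beta(c,\sigma_A)$ is a symplectic form on $J$.

\subsection{Cones of morphisms}

Put $M=M_v\times M_w$, with the symplectic form $\omega_M=\sigma_w-\sigma_v$, and write $\dim M=2d=c^2+4$. On a subvariety of codimension $\kappa$, the form $\omega_M$ has rank at least $2d-2\kappa$ and kernel of dimension at most $\kappa$.

For $(E,F)\in M$, stability and Serre duality give $\Ext^i(E,F)=0$ for $i\ne0,1$, and $\chi(E,F)=0$. A nonzero morphism $f\colon E\to F$ gives a triangle
\begin{equation}\label{eq:triangle}
E\xrightarrow{\ f\ }F\xrightarrow{\ i\ }B\xrightarrow{\ p\ }E[1],
\end{equation}
in which $B$ has class $c$. Let $\Delta\subset M$ be the closed set of pairs which admit a nonzero $f$ whose cone is not stable.

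\begin{lemm}\label{lem:unstable}
The set $\Delta$ has codimension at least $2$, and at least $4$ outside the exceptional case. For general $(E,F)\in M$ we have $\Hom(E,F)=0$.
\end{lemm}

\begin{proof}
The stable factors of $B$ have phases in $[1/2,1]$. If one has phase $1/2$, there is a nonzero map from $B$ to a stable object of phase $1/2$. It does not factor through $E[1]$, so its restriction to $F$ is an isomorphism. Then~\eqref{eq:triangle} splits, contrary to $f\ne0$. The phase $1$ is excluded in the same way.

Suppose that $B$ has $k\ge2$ stable factors, of classes $c_1,\dots,c_k$. By~\eqref{eq:inT} each $c_i$ lies in $T$, and $c_i=-xv+yw$ with $0<x,y<1$. Put
\[
m_i=(c_i,c-c_i)=v^2x(1-x)+w^2y(1-y).
\]
Since $v$ and $w$ are primitive, $x=a/\gamma$ and $y=b/\gamma$ have the same denominator in lowest terms. Pairing $c_i$ with $v$ and $w$ shows that $v^2=\gamma s$ and $w^2=\gamma t$ for integers $s,t$. Then
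\[
(c_i,c)=sa+tb\equiv sa^2+tb^2=\gamma c_i^2\equiv0\pmod2,
\]
so $m_i$ is even. Adding an element of $\Z v\oplus\Z w$ to $c_i$, we get $z\in T$ whose coordinates have absolute values $\min(x,1-x)$ and $\min(y,1-y)$. Hence $m_i\ge z^2\ge2$. If $m_i=2$, then $c_i=c/2$ and $c^2=8$, which under our assumptions happens only in the exceptional case. Otherwise $m_i\ge4$.

Over a generically finite cover of a component of $\Delta$, we can choose $f$ and the stable factors of $B$ in families. By (c), the rank of $\omega_M$ on this component is at most
\[
\sum_i(c_i^2+2)=2d-4-\sum_i(m_i-2).
\]
This proves the first assertion. If $\Hom(E,F)$ were nonzero everywhere, then $\omega_M$ would be pulled back from $M_c$ on a cover of an open subset of $M$. This is impossible, because $\dim M_c=2d-2$.
\end{proof}

\begin{lemm}\label{lem:pencils}
Let $\Sigma\not\subset\Delta$ be an irreducible component of the locus $\{\dim\Hom(E,F)\ge2\}$, and let $\kappa$ be its codimension. Then $\kappa\ge2$. If $\kappa\le3$, then $\Sigma$ is invariant under $J\times J$.
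\end{lemm}

\begin{proof}
Let $(E,F)\in\Sigma$ be general. A pencil in $\Hom(E,F)$ gives a family of stable objects
\[
\mathcal B=\mathrm{Cone}\big(E\boxtimes\cO_{\PP^1}(-1)\to F\boxtimes\cO_{\PP^1}\big),
\]
and thus a morphism $\nu\colon\PP^1\to M_c$. The direct images of $\mathcal B$ and $\mathcal B(-1)$ on $A$ are $F$ and $E$. Since $w$ is not proportional to $c$, the map $\nu$ is not constant. Moreover $\nu$ determines $\mathcal B$ up to a twist, which is fixed by the class of $F$. So $\nu$ determines $E$, $F$ and the pencil. Any small deformation of $\nu$ lifts to a deformation of $\mathcal B$. By Beilinson's resolution on $\PP^1$ and the openness of stability, it again comes from a pencil over a point of $\Sigma$.

Let $Z$ be a smooth projective model of the subvariety of $M_c$ swept out by these curves. Let $Z\dashrightarrow Z_0$ be its maximal rationally connected fibration, with fibers of dimension $k\ge1$. The form $\sigma_c$ is induced by an algebraic cycle, so it is holomorphic on $Z$ and descends to $Z_0$. In particular the image of $Z$ has codimension at least $k$ in $M_c$, and
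\begin{equation}\label{eq:Z0}
\dim Z_0\le2d-2-2k .
\end{equation}
We obtain a rational map $\pi\colon\Sigma\dashrightarrow Z_0$, and $\omega_M|_\Sigma$ is pulled back by $\pi$. Comparing ranks gives $k\le\kappa-1$, so $\kappa\ge2$.

Now let $\kappa\le3$. The general fibers of $\pi$ are tangent to the kernel of $\omega_M|_\Sigma$, so their dimension $e$ is at most $\kappa$. We claim that $e=\kappa$. If $k=2$, then $\kappa=3$, and~\eqref{eq:Z0} gives $e\ge3$. If $k=1$, then $\dim\Hom(E,F)=2$, because $\PP\Hom(E,F)$ maps onto a curve. The map $\nu$ is then an $m$-fold cover of a fiber $\nu_0$ of $Z\dashrightarrow Z_0$, and $e=2m-2$. By~\eqref{eq:Z0} we have $e\ge4-\kappa\ge1$, so $m=2$ and $e=2$. A rational curve in a smooth symplectic variety of dimension $2r$ moves in a family of dimension at least $2r-2$ (\cite{Ran}; in the quasi-projective case this follows from the cone reduction theorem of~\cite{KL}). The double covers of the deformations of $\nu_0$ thus give $\dim\Sigma\ge(2d-4)+2$. Hence $\kappa=2$, which proves the claim. It follows that $\Sigma$ is coisotropic, and that $T\Sigma^\perp$ is the tangent space to the fibers of $\pi$.

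A general fiber $R$ of $Z\dashrightarrow Z_0$ is a rational curve or a rational surface, so $K_0(R)$ is discrete. As $\nu$ varies in a connected family of maps to $R$, the class $\nu_*[\cO_{\PP^1}]\in K_0(R)$ is constant. Extend a quasi-universal family to a class in $K_0(A\times R)$. Pairing it with a point and with $\nu_*[\cO_{\PP^1}]$ shows that $[B]$ and $[F]$, hence also $[E]$, are constant in $K_0(A)_\Q$. By (b), $T\Sigma^\perp$ is therefore tangent to the Albanese fibers of $M$. These are orthogonal to the $J\times J$-orbits, because $K_v\times K_w$ has no holomorphic $1$-forms. So $\Sigma$ is tangent to the orbits.
\end{proof}

\subsection{The theta divisor}

By Lemma~\ref{lem:unstable}, the determinant of the two-term complex $\RHom(E,F)$ defines a divisor $\Theta_M\subset M$. It is invariant under the diagonal action of $J$. Put $P=K_v\times K_w$, and let $\Theta\subset P\times J$ be the pull-back of $\Theta_M$ under $(E,F,j)\mapsto(E,jF)$. Let $L=\cO(\Theta)$. Since $P$ is simply connected, $L$ is an external product of line bundles on $K_v$, $K_w$ and $J$. Up to sign, their classes are $\theta_v(w)$, $\theta_w(v)$ and $\beta(w,v)$. As $\Theta$ is effective, (b) shows that $L$ is ample. By~\eqref{eq:fujiki} and (d), its degree depends only on $v^2$ and $w^2$.

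Consider the \'etale cover $\widetilde M=P\times J\times J$ of $M$, and the difference map $\widetilde M\to P\times J$. On the diagonal of $J\times J$, the form $\omega_M$ restricts to the symplectic form $\beta(c,\sigma_A)$. Identifying the tangent space of $P\times J$ with the orthogonal of this diagonal, we obtain a symplectic form $\omega$ on $P\times J$. The characteristic curves of the preimage of $\Theta_M$ in $\widetilde M$ are orthogonal to the diagonal, so they map to characteristic curves of $\Theta$.

\begin{lemm}\label{lem:degree}
Every irreducible component of $\Theta$ has algebraic characteristics. The $L$-degree of a general one is bounded in terms of $v^2$ and $w^2$.
\end{lemm}

\begin{proof}
Let $\widetilde\Theta\subset\widetilde M$ be the preimage of the component. By Lemmas~\ref{lem:unstable} and~\ref{lem:pencils}, at its general point $f$ is unique up to a scalar and $B$ is stable. This gives a rational map $\pi\colon\widetilde\Theta\dashrightarrow M_c$ with $\pi^*\sigma_c=\omega_M$. Since $\omega_M$ has rank $2d-2=\dim M_c$ on a hypersurface, $\pi$ dominates a component of $M_c$, and its general fibers are unions of characteristic curves. Let $\delta$ be the degree of the pull-back of $L$ on a general fiber. It suffices to bound $\delta$.

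Let $\overline M$ be a smooth compactification of that component of $M_c$. Fix $E_0\in M_v$ and a twisted universal family $\mathcal B$ on $A\times M_c$. The complex $\RHom(E_0,\mathcal B)$ has rank $v^2$, and $\mathcal B\otimes\RHom(E_0,\mathcal B)^\vee$ is untwisted. Extend its class to $A\times\overline M$. Its $\ch_2$, divided by $v^2$, defines a morphism of Hodge structures
\[
b\colon T_A\to H^2(\overline M,\Q),\qquad b(\sigma_A)=\sigma_c,
\]
such that $2v^2b$ is integral. As $A$ has Picard number one, the Hodge group of $T_A$ is $\mathrm{SO}(T_A)$. Hence
\[
\int_{\overline M}b(\alpha)^{2d-2}=\mu\,(\alpha^2)^{d-1}
\]
for a constant $\mu$. Taking $\alpha=\sigma_A+\bar\sigma_A$ shows that $\mu>0$. The lattice $T_A\cong U^2\oplus\langle-h^2\rangle$ contains a vector of square $2$, so $\mu\ge(2v^2)^{2-2d}\,2^{1-d}$.

Now take $\alpha=\sigma_A+\bar\sigma_A$. Since $L$ is nef on $\widetilde M$ and $\widetilde\Theta$ is a component of a member of $|L|$, we have
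\[
\delta\mu\,(\alpha^2)^{d-1}=\int_{\widetilde\Theta}L\cdot(\omega_M+\bar\omega_M)^{2d-2}
\le\int_{\widetilde M}L^2\cdot\big(\theta_w(\alpha)-\theta_v(\alpha)\big)^{2d-2}.
\]
By~\eqref{eq:fujiki} and (d), the right side is $(\alpha^2)^{d-1}$ times a constant depending only on $v^2$ and $w^2$.
\end{proof}

\begin{lemm}\label{lem:finite}
Outside the exceptional case, $\Theta_p$ is integral for general $p\in P$, and the rational map $P\dashrightarrow|L|_J|$, $p\mapsto\Theta_p$, is generically finite.
\end{lemm}

\begin{proof}
We first show that $\Theta_M$ is smooth at $(E,F)$ if $\Hom(E,F)=\C f$ and $B$ is stable. Let $g$ span $\Hom(F,E[1])\cong\Ext^1(E,F)^\vee$. Under Serre duality, the differential of the determinant is, up to signs,
\[
(g\circ f,\ f[1]\circ g)\in\Ext^1(E,E)\oplus\Ext^1(F,F).
\]
Suppose that it vanishes. With the notation of~\eqref{eq:triangle}, we can write $g=g'\circ i$. The map $f[1]\circ g'$ vanishes on $F$, so it factors through $p$. Since $\Hom(E,F)=\C f$, it is a multiple of $f[1]\circ p=0$. Hence $g'=p\circ\varphi$ for an endomorphism $\varphi$ of $B$. As $p\circ\varphi\circ i=g\ne0$, this endomorphism is not a scalar, contrary to stability.

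By Lemmas~\ref{lem:unstable} and~\ref{lem:pencils}, the singular locus of $\Theta$ is therefore contained in the union of a set of codimension at least $4$ and a set which does not dominate $P$. So for general $p$ the ample divisor $\Theta_p$ has isolated singularities. It is connected and normal, hence integral. A general very ample surface in $\Theta_p$ is smooth. It is a complete intersection of ample divisors in $J$, so it has irregularity $4$. By Kawamata--Viehweg vanishing, a resolution of $\Theta_p$ has irregularity at most $4$. Consequently, an irreducible family of pairwise nonisomorphic reflexive sheaves of rank one on $\Theta_p$ has dimension at most $4$.

For $p=(E,F)$, the complex $j\mapsto\RHom(E,jF)[1]$ on $J$ is the cokernel of an injective map of vector bundles with determinant $\Theta_p$. It is thus a reflexive sheaf of rank one on $\Theta_p$. Up to shift, it is the image of $E^\vee\boxtimes F$ under an equivalence $\mathrm D^b(A\times A)\cong\mathrm D^b(J)$, namely a shear followed by the Fourier transform in one variable. (This is Orlov's equivalence~\cite{Orl}; such transforms of external products are studied by Markman in~\cite{Mar25}.) In particular the sheaf determines $(E,F)$. If $\Theta_p$ were constant along a curve through a general point of $P$, the diagonal $J$-orbit of that curve would give a $5$-dimensional family of such sheaves on $\Theta_p$. This is a contradiction.
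\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:special}]
We take $W=K_w$. In view of Lemma~\ref{lem:degree}, we only need a component of $\Theta$ which satisfies (I) or (II).

Outside the exceptional case, take the unique component which dominates $P$. Let $\vartheta$ be the equation of $\Theta$, and let $p$ be general. Suppose that $(\eta,\eta')\in T_pP\oplus T_0J$ is killed by all conormal vectors. Then $\partial_\eta\vartheta+\partial_{\eta'}\vartheta=0$ in $H^0(\Theta_p,L)$. The boundary map to $H^1(J,\cO_J)$ kills the first term. It sends the second to the contraction of $\eta'$ with the ample class $c_1(L|_J)$. Hence $\eta'=0$, and then $\eta=0$ by Lemma~\ref{lem:finite}. This proves (I).

In the exceptional case $W$ is a point. Suppose that every component of $\Theta$ is pulled back from $K_v$ or from $J$. Translation by $A[3]$ preserves $K_v$, and $\Theta$ is invariant under the diagonal action of $A[3]$. So the part pulled back from $J$ is an $A[3]$-invariant divisor of class $L|_J$. The class of $L$ on $A\times\{0\}$ is then divisible by $9$. Write $w=(r,\ell,3r)$. The restriction of $\beta(v,w)$ to $A\times\{0\}$ is $\pm3\ell$, so $\ell$ is divisible by $3$. This contradicts $\ell^2=6r^2+2$.
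\end{proof}

\section{The general fiber}\label{sec:general}

\subsection{Statement of the main result}

From now on $n\ge2$, and $\mathfrak M$ is an irreducible component of the moduli space of primitively polarized manifolds $(X,H)$ of Kummer type of dimension $2n$. For $(X,H)$ very general, the primitive cohomology $V=H^\perp\subset H^2(X,\Q)$ has signature $(2,4)$ and Hodge group $\mathrm{SO}(V)$.

\begin{prop}\label{prop:general}
Let $(X,H)\in\mathfrak M$ be very general.
\begin{enumerate}[{\rm(a)}]
\item $X$ has a theta datum $(W,J,\omega,\Theta)$.
\item There is a projective {\rm K3} surface $S$ with rational transcendental Hodge structure isomorphic to $V$, which has a theta datum $(W',J',\omega',\Theta')$ of type {\rm(I)}.
\item $J$ is simple, and there is an isogeny $J\to J'$. Let $\omega'_J$ be the pull-back of $\omega'_{J'}$. Then $\End(J)_\Q$ is a field whose elements are self-adjoint for $\omega'_J$, and $\omega_J$ is proportional to $\omega'_J(k^{-1}\cdot,\cdot)$ for some nonzero $k\in\End(J)_\Q$.
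\end{enumerate}
\end{prop}

\subsection{Spreading out}

Fix $C$. Polarized manifolds with trivial canonical bundle, bounded dimension and bounded degree form a bounded family~\cite{KM}. Their symplectic forms, and their subvarieties of bounded degree, are parametrized by schemes of finite type. Conditions (I) and (II) are constructible. So is the condition that $\Theta$ be covered by curves of degree at most $C$ tangent to the characteristic foliation. By Chevalley's theorem, in a given moduli space of polarized HK manifolds or K3 surfaces,
\begin{equation}\label{eq:constr}
\{(X,H):X\text{ has a theta datum bounded by }C\text{ with }L|_X=H\}
\end{equation}
is a constructible set. The same holds if we require the datum to be of type (I).

\begin{proof}[Proof of Proposition~\ref{prop:general}{\rm(a)}]
The pairs $(X,H)$ with $X$ birational to some $K_n(A)$ are dense in $\mathfrak M$~\cite{MP23}. They remain dense if we require $A$ to have Picard number one, because we may deform $A$ keeping $H$ algebraic. Identify $H^2(X,\Z)$ with $v^\perp$, and let $w$ correspond to $H$. Then $N\cap T^\perp=\NS(X)\cap H^\perp$, so~\eqref{eq:far} holds outside finitely many Noether--Lefschetz divisors. By~\cite{Yos16}, the birational model of $K_n(A)$ on which $w$ is ample is the manifold $K_v$ of Section~\ref{sec:special}. By Proposition~\ref{prop:special}, the set~\eqref{eq:constr} is therefore dense in $\mathfrak M$ for some $C$. Being constructible, it contains a nonempty Zariski open set.
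\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}{\rm(b)}]
Let $2e$ be the Beauville--Bogomolov square of $H$, and put $s=2e(2n+2)$. Over $\Q$ we have $V\cong U^2\oplus\langle-2n-2\rangle\oplus\langle-2e\rangle$. After multiplying the form by $2n+2$, this becomes isometric to $\Lambda_0\otimes\Q$, where
\[
\Lambda_0=U^2\oplus\langle-4\rangle\oplus\langle-s\rangle .
\]
So it suffices to realize the very general Hodge structure of K3 type on $\Lambda_0$.

For $m\ge1$, take an abelian surface with $\NS(A)=\Z h$ and $h^2=s+4m^2$. Put $v=(1,0,-2)$ and $w=(m,h,2m)$. These vectors span a primitive sublattice $T\cong\langle4\rangle\oplus\langle s\rangle$ of $\Lambda\cong U^4$, and $T^\perp\cong\Lambda_0$. Comparing discriminants, a generator $\xi$ of $N\cap T^\perp$ satisfies $-\xi^2\ge h^2/4s$. So~\eqref{eq:far} holds for large $m$. By Proposition~\ref{prop:special}, the K3 surfaces $K_v$, polarized by $\pm\theta_v(w)$, have uniformly bounded theta data of type (I).

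By~\eqref{eq:fujiki}, $\theta_v$ embeds $\Lambda_0(2)\oplus\langle2s\rangle$ in the K3 lattice. Up to isometry there are finitely many such embeddings. Let $\mathfrak S$ be the quotient of the period domain of $\Lambda_0$ by the group of isometries acting trivially on the discriminant group of $\Lambda_0(2)$. It is an irreducible quasi-projective fourfold. Each embedding defines an algebraic map from $\mathfrak S$ to a period space of polarized K3 surfaces. As $A$ and $m$ vary, the Hodge structures $T^\perp$ fill the very general points of infinitely many divisors in $\mathfrak S$. Hence, for one of the embeddings, the preimage of the type (I) set~\eqref{eq:constr} is Zariski dense in $\mathfrak S$. It is constructible, so it contains a nonempty open set.
\end{proof}

\subsection{The abelian fourfolds}

The second step below is a special case of the universal property of the Kuga--Satake construction, due to van Geemen and Voisin~\cite{vGV}.

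\begin{proof}[Proof of Proposition~\ref{prop:general}{\rm(c)}]
\emph{Step 1.} Let $V_1\subset H^2(X\times W\times J,\Q)$ be the kernel of $p_1^*-p_2^*$, with values in the cohomology of a resolution of $\St(\Theta)$. It is a Hodge substructure whose complexification contains $\omega$. So its projection to $H^2(X,\Q)$ contains $V$. Choose a Hodge lifting $V\to V_1$, and let $\eta=\omega_X+\eta_W+\eta_J$ be the image of $\omega_X$.

Let $\xi=(\xi_X,\xi_W,\xi_J)$ be a characteristic vector at a general point of $\Theta$. In both cases (I) and (II), $\xi_X$ and $\xi_J$ are nonzero. Since $p_1^*\eta=p_2^*\eta$ on $\St(\Theta)$, the covector $\iota_\xi\eta$ vanishes on $T\Theta$. It is thus a multiple of $\iota_\xi\omega$. The two have the same nonzero $X$-component, so they are equal, and
\begin{equation}\label{eq:eta}
\iota_{\xi_J}\eta_J=\iota_{\xi_J}\omega_J\ne0 .
\end{equation}
In particular the induced morphism $V\to H^2(J,\Q)$ is injective. The same argument applies to $S$ and $J'$.

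\emph{Step 2.} The Lie algebra of the Hodge group of $H^1(J)\oplus H^1(J')$ is reductive and maps onto $\mathfrak{so}(V)$. Write it as $\mathfrak s\oplus\mathfrak g$ with $\mathfrak s\cong\mathfrak{so}(V)$. Then $\mathfrak s_\R\cong\mathfrak{su}(2,2)$, and $\mathfrak s$ acts nontrivially on $H^1(J)$. Let $t=t_{\mathfrak s}+t_{\mathfrak g}$ be the element acting by $(p-q)/2$ on $H^{p,q}$. It has eigenvalues $\pm1/2$ on $H^1(J,\C)$.

The nontrivial irreducible representations of $\mathfrak{sl}_4$ of dimension at most $8$ are $V_\C$ and the two $4$-dimensional ones, $H_+$ and $H_-$. The first cannot occur in $H^1(J,\C)$, because $t_{\mathfrak s}$ has three eigenvalues on it. The other two are exchanged by complex conjugation. Hence $H^1(J,\C)=H_+\oplus H_-$. On each summand $t_{\mathfrak s}$ has eigenvalues $\pm1/2$ and $t_{\mathfrak g}$ is a scalar, which must be zero. The same holds for $J'$.

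It follows that $H^1(J,\Q)$ and $H^1(J',\Q)$ are isomorphic irreducible $\mathfrak s$-modules, and that their Hodge structures are determined by the module structures. So $J$ is simple and isogenous to $J'$. Moreover $\mathbb F=\End(J)_\Q$ is an imaginary quadratic field, with eigenspaces $H_\pm$.

\emph{Step 3.} Since $J$ is simple, the conormal vectors of any irreducible divisor in $J$ span $T_0^*J$. So the vectors $\xi_J$ span $T_0J$, and~\eqref{eq:eta} gives $\omega_J=\eta_J$. Thus each of $\omega_J$ and $\omega'_J$ spans the image of $V^{2,0}$ under an element of $\Hom_{\mathfrak s}(V,H^2(J,\Q))$. The $V_\C$-isotypic part of $H^2(J,\C)$ is $\bigwedge^2H_+\oplus\bigwedge^2H_-$. It consists of the forms for which $\mathbb F$ is self-adjoint, and $\mathbb F$ acts on these forms through the first argument. The space $\Hom_{\mathfrak s}(V,H^2(J,\Q))$ has dimension $2$ over $\Q$, so it is a line over $\mathbb F$. This gives the element $k$.
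\end{proof}

\section{Uniruled divisors}\label{sec:uniruled}

We identify curve classes with elements of $H^2(X,\Q)$ by means of the Beauville--Bogomolov form. We use three known results.
\begin{enumerate}[(i)]
\item For fixed $n$, outside finitely many moduli components, a polarized manifold $(X,H)$ of Kummer type contains a divisor swept out by genus $0$ stable maps whose class is the primitive curve class proportional to $H$~\cite{MP18}.
\item An irreducible component of dimension $2n-2$ of the space of genus $0$ stable maps to $X$, whose general member is birational onto its image, deforms with $X$ wherever its class remains of Hodge type (\cite{Ran}, \cite[Section~3]{CMP}).
\item The walls of the ample cone inside the positive cone are orthogonal to integral classes $u$ with $-C_n\le u^2<0$, where $C_n$ depends only on $n$~\cite{AV}.
\end{enumerate}
The method of gluing two rational curves on a special fiber goes back to Bogomolov and Mumford; see~\cite{BMP} for its use on HK manifolds.

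\begin{prop}\label{prop:uniruled}
A very general $(X,H)\in\mathfrak M$ contains an ample uniruled divisor.
\end{prop}

\begin{proof}
Let $H^2=2e$. Fix $k$ so large that (i) has no exception in degree $2k$. The lattice $H^\perp$ contains a hyperbolic plane. For $m\gg0$, choose in this plane a primitive vector $\xi$ with $\xi^2=-2(em^2-k)$. The period map of $\mathfrak M$ has Zariski open image, so there is $(X_0,H)\in\mathfrak M$ with $\NS(X_0)=\Z H\oplus\Z\xi$. The classes $H_\pm=mH\pm\xi$ have square $2k$ and divisibility $1$.

We claim that they are ample. Suppose that an integral class $u=xH+y\xi$ satisfies $(u,H)>0\ge(u,H_+)$. Then $0<x\le y(em^2-k)/em$, and in particular $x\le my-1$. Multiplying the two bounds on $x$ gives $u^2\le-2y(em^2-k)/m<-C_n$. By (iii), $H_+$ is ample, and so is $H_-$ by symmetry.

A curve class on $X_0$ has the form $xH+y\xi$ with $2ex\in\Z$ and $y\in\Z$. If $H_+$ were a sum of two nonzero effective curve classes, one of them would have $y\ge1$ and $x\le m-1/2e$. Its degree with respect to $H_+$ would be at most $2k-m<0$. So all curves of class $H_+$ are integral, and likewise for $H_-$.

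By (i), there are irreducible components $Y_\pm$ of the spaces of rational curves of classes $H_\pm$ which sweep out divisors $D_\pm$. The curves are the characteristics of $D_\pm$. Hence $\dim Y_\pm=2n-2$, and the symplectic form $\sigma$ descends to a generically nondegenerate form on $Y_\pm$. For $\alpha\in\NS(X_0)$, the integral $\int_{D_\pm}\alpha\,(\sigma\bar\sigma)^{n-1}$ is a fixed positive multiple both of $(D_\pm,\alpha)$ and of $(H_\pm,\alpha)$. Thus $D_\pm$ is a positive multiple of $H_\pm$. It follows that $D_+\ne D_-$, and that $\sigma^{n-1}$ is nonzero on some component of $D_+\cap D_-$.

Consequently, the locus of stable maps obtained by joining a curve of $Y_+$ to a curve of $Y_-$ has a component $I$ which dominates both $Y_+$ and $Y_-$. The two $2$-forms agree on $I$, and $I\to Y_+\times Y_-$ is finite, so $\dim I=2n-2$. The component $I$ does not lie in the closure of the locus of maps with irreducible domain. Otherwise these maps would sweep out an irreducible subvariety containing $D_+\cup D_-$, and $X_0$ would be uniruled. So $I$ is a component of the space of stable maps of class $2mH$. By (ii) it deforms over $\mathfrak M$, and by semicontinuity the deformed curves sweep out a divisor. This divisor is ample when $X$ has Picard number one.
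\end{proof}

\section{Proof of the splitting result}\label{sec:split}

\subsection{Closing a chain of characteristics}

\begin{lemm}\label{lem:loop}
Let $X$, $S$, $R$ be projective symplectic manifolds, with $\dim S=2$ and $\dim R=r$. Let $\Theta_0,\dots,\Theta_r\subset X\times S\times R$ be hypersurfaces with algebraic characteristics which are smooth at a common point $z$. Let $\vartheta_i$ be local equations. Assume that
\begin{enumerate}[{\rm(a)}]
\item the $R$-components of $d\vartheta_0,\dots,d\vartheta_r$ at $z$ span the cotangent space of $R$;
\item the nontrivial linear combination of the $d\vartheta_i$ with zero $R$-component, which is unique up to a scalar, has nonzero components $\zeta_X$ and $\zeta_S$.
\end{enumerate}
Then there is an irreducible closed subvariety $Z\subset X\times X\times S$ on which
\[
p_1^*\omega_X+p_3^*\omega_S=p_2^*\omega_X,
\]
which dominates the first factor, and whose image in $X\times X$ has dimension greater than $\dim X$.
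\end{lemm}

\begin{proof}
Let $\xi_i$ be the Hamiltonian vector field of $\vartheta_i$. Choose an algebraic curve $C\subset S$ through the image of $z$, with local equation $g$, such that $dg$ and $\zeta_S$ are independent. For $z_0$ near $z$ and small $t=(t_0,\dots,t_r)$, let $z_{i+1}$ be the image of $z_i$ under the flow of $\xi_i$ at time $t_i$. Impose the equations
\begin{equation}\label{eq:loop}
p_R(z_{r+1})=p_R(z_0),\qquad\vartheta_i(z_i)=0\quad(0\le i\le r),\qquad g(z_{r+1})=0 .
\end{equation}

We linearize at $(z,0)$, in the variables $(a,t)$, where $a$ is a tangent vector at $z$. The first equation becomes $\sum t_i\xi_i^R=0$. By (a) it has rank $r$, and by (b) a nonzero solution satisfies $\sum t_i\xi_i^X\ne0$. The other equations prescribe $d\vartheta_i(a)$ and $dg(a)$ as linear functions of $t$. The restrictions of $d\vartheta_0,\dots,d\vartheta_r,dg$ to $S\times R$ form a basis of its cotangent space. So these equations determine the $S\times R$-component of $a$ uniquely from its $X$-component and from $t$.

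Hence~\eqref{eq:loop} defines a smooth germ of dimension $\dim X+1$. On this germ $p_X(z_0)$ is a submersion, and $(p_X(z_0),p_X(z_{r+1}))$ is an immersion.

The tuples $(z_0,\dots,z_{r+1})$ so obtained lie in the algebraic set defined by
\[
(z_i,z_{i+1})\in\St(\Theta_i),\qquad p_R(z_{r+1})=p_R(z_0),\qquad p_S(z_{r+1})\in C .
\]
Take an irreducible component of this set which contains the germ. On it the symplectic form has the same pull-back by $z_0$ and by $z_{r+1}$. The contributions of $R$ cancel, and $\omega_S$ vanishes on $C$. Its image under $(p_X(z_0),p_X(z_{r+1}),p_S(z_0))$ is the required variety $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}

Take the data of Proposition~\ref{prop:general}, and pull $\Theta'$ back to $S\times W'\times J$ by the isogeny. Multiplying $k$ by an integer, we may assume that $k\in\End(J)$ and $k\ne-1$. Rescaling $\omega$, we may assume that $\omega_J=\omega'_J((4k)^{-1}\cdot,\cdot)$.

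Give $J\times J$ the form $p_1^*\omega'_J-p_2^*\omega'_J$, and consider the homomorphism
\[
q\colon J\times J\to J,\qquad q(a,b)=(k+1)a+(k-1)b .
\]
Since $k$ is self-adjoint, the abelian subvariety $\{((k+1)t,-(k-1)t)\}$ is orthogonal to $\ker q$. In the parameter $t$ it carries the form $\omega'_J(4k\cdot,\cdot)$, and $q$ restricts to $t\mapsto4kt$. So, up to isogeny, $q$ is the projection onto an orthogonal symplectic factor isomorphic to $(J,\omega_J)$.

Let
\[
R=W\times W'\times(S\times W')^-\times J\times J,
\]
where the minus sign reverses the symplectic form. We use three maps from $X\times S\times R$:
\[
\begin{array}{ll}
\pi_1\ \text{to }X\times W\times J,&\text{given by }q\text{ on }J\times J,\\
\pi_2\ \text{to }S\times W'\times J,&\text{given by }p_1\text{ on }J\times J,\\
\pi_3\ \text{to }(S\times W'\times J)^-,&\text{given by }p_2\text{ on }J\times J.
\end{array}
\]
Here $\pi_3$ uses the factor $(S\times W')^-$ of $R$, and $\pi_2$ uses the other copies of $S$ and $W'$. Up to isogeny, each $\pi_i$ is the projection onto an orthogonal symplectic factor. Therefore the preimages under $\pi_1$ of the $J$-translates of $\Theta$ have algebraic characteristics. So do the preimages under $\pi_2$ and $\pi_3$ of the translates of $\Theta'$.

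Fix a general point $z$, with image $p\in X\times W$. Let $\mathcal N$ be the irreducible cone of conormal vectors of $\Theta$ at its smooth points along a component of $\Theta_p$. Because we may translate, every element of $\pi_1^*\mathcal N$ is the conormal vector at $z$ of one of the above hypersurfaces. The same holds for the cones $\mathcal N_2'$ and $\mathcal N_3'$ defined by $\Theta'$ at the other two images of $z$. These two cones span their ambient spaces by (I). We shall use repeatedly the following fact: if a linear map sends an irreducible cone onto a spanning subset of an $m$-dimensional space, then $m$ general elements of the cone map to a basis. We choose three groups of hypersurfaces.

First, take $\dim W+4$ general elements of $\mathcal N$. Their $(W,J)$-components form a basis. In case (II) this holds because $J$ is simple. For $\eta\in T_0^*J$, let $\ell(\eta)$ be the $X$-component of the linear combination with $(W,J)$-component $(0,\eta)$. We claim that $\ell\ne0$. In case (II), a general element of $\mathcal N$ has nonzero $X$-component. In case (I), apply the above fact to the $W$-component together with one coordinate of the $X$-component. It shows that a combination of the first $\dim W+1$ elements has zero $W$-component and nonzero $X$-component.

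Second, take $\dim W'+1$ general elements of $\mathcal N_2'$. Their $W'$-components span. Let $(\zeta_S,0,\zeta)$ be their nontrivial combination with zero $W'$-component, and put $\eta=-((k+1)^*)^{-1}\zeta$. The same argument, applied to a coordinate of $\zeta_S$ and to a nonzero coordinate function of $\ell(\eta)$, shows that $\zeta_S\ne0$ and $\ell(\eta)\ne0$.

Third, take elements of $\mathcal N_3'$ which form a basis of the cotangent space of $S\times W'\times J$.

In total we have $\dim R+1$ hypersurfaces. Consider the $R$-components of their conormal vectors. The third group spans the cotangent spaces of $(S\times W')^-$ and of the second copy of $J$. Modulo these, the first group spans those of $W$ and of the first copy of $J$, because $k+1$ is an isogeny. Modulo all of these, the second group spans the cotangent space of $W'$. So condition (a) of Lemma~\ref{lem:loop} holds. The combination with zero $R$-component is the sum of $\pi_2^*(\zeta_S,0,\zeta)$, of $\pi_1^*(\ell(\eta),0,\eta)$, and of a combination from the third group. Its $X$-component is $\ell(\eta)$ and its $S$-component is $\zeta_S$. So condition (b) holds too.

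Let $Z\subset X\times X\times S$ be given by Lemma~\ref{lem:loop}. Let $D\subset X$ be an irreducible ample uniruled divisor, as in Proposition~\ref{prop:uniruled}. For general $x\in X$, the set of $x'$ with $(x,x',s)\in Z$ for some $s$ is projective of positive dimension, so it meets $D$. Hence $Z\cap(X\times D\times S)$ dominates the first factor.

Choose a projective manifold $Y$ of dimension $2n-2$ and a smooth blow-up $\widetilde D$ of $Y\times\PP^1$ with a surjective morphism $\widetilde D\to D$. The pull-back of $\omega_X$ to $\widetilde D$ comes from a holomorphic $2$-form $\sigma_Y$ on $Y$. In the preimage of $Z$ in $X\times\widetilde D\times S$, choose an irreducible subvariety which is generically finite and surjective over $X$, and let $\Gamma$ be a resolution of it. We obtain $\phi\colon\Gamma\to X$ and $\psi\colon\Gamma\to Y\times S$ with
\[
\phi^*\omega_X=\psi^*(\sigma_Y+\sigma_S),\qquad\sigma_S=-\omega'_S .
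\]
The $n$-th power of the left side is nonzero, and $\dim(Y\times S)=2n$. So $\psi$ is generically finite and surjective. Rescaling all the forms so that $\omega_X=\sigma_X$ completes the proof.\qed

\section{Proof of the scaling result}

Let $\lambda\in\Q^*$. Assume first that $(X,H)\in\mathfrak M$ is very general, and put $\Omega=\sigma_X^n$. By Theorem~\ref{thm:main2},
\[
\phi^*\Omega=n\,\psi^*(\sigma_Y^{n-1}\wedge\sigma_S).
\]
By Example~\ref{ex:K3}, $S$ has a self-K-isocorrespondence $\Sigma$ with multiplier $\lambda$. The two maps $Y\times\Sigma\to Y\times S$ pull back $\sigma_Y^{n-1}\wedge\sigma_S$ to forms with ratio $\lambda$. Take a component of
\[
\Gamma\times_{Y\times S}(Y\times\Sigma)\times_{Y\times S}\Gamma
\]
which dominates $Y\times\Sigma$. Its image $Z\subset X\times X$ has dimension $2n$ and dominates both factors, and the form $\epsilon=p_2^*\Omega-\lambda p_1^*\Omega$ vanishes on it.

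Now let $X_0$ be any projective manifold of Kummer type, and choose a primitive polarization. Then $X_0$ is a fiber of a smooth projective family over an irreducible base $\mathfrak B$ which dominates the corresponding component $\mathfrak M$. The relative Chow variety of the fiber square has countably many components, each proper over $\mathfrak B$. The vanishing of $\epsilon$ on a cycle is a constructible condition. Hence the subvarieties $Z$ just constructed occur in an algebraic family which dominates $\mathfrak B$. Let $Z_0\subset X_0\times X_0$ be a limit cycle of this family.

Both the degree of $Z$ over the first factor and the integral $\int_Z\epsilon\wedge\bar\epsilon$ depend only on cohomology classes. So $Z_0$ has positive degree over the first factor, and $\int_{Z_0}\epsilon\wedge\bar\epsilon=0$ by continuity. The integrand is semipositive, so $\epsilon$ vanishes on every component of $Z_0$. Choose a component which dominates the first factor. On it $p_2^*\Omega=\lambda p_1^*\Omega\ne0$, so it also dominates the second factor. Any resolution of this component is a self-K-isocorrespondence of $X_0$ with multiplier $\lambda$. This proves Theorem~\ref{thm:main1}.\qed

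\end{document}
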